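\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\Fu}{\mathsf F}
\newcommand{\Sc}{\mathsf S}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\Foam}{\mathsf{Foam}_N}
\newcommand{\mm}{\mathrm m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\inn}{\mathrm{in}}
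\newcommand{\out}{\mathrm{out}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}

\title{Categorification of the colored $\sll_N$-invariant over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a framed link colored with integral polynomial representations of $\GL_N$ we attach a bounded complex of finitely generated free graded $\ZZ$-modules. Its homotopy type is a link invariant, it is exact in the colors, and it categorifies the colored $\sll_N$-invariant. For the Hopf link, its lowest $q$-degree computes the $\Ext$ groups between the colors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We construct a categorification of the colored $\sll_N$-invariant of framed links which is defined over $\ZZ$ and has finite rank, for every $N$ and all colors.

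Khovanov \cite{Kh} proposed to categorify a colored invariant by resolving the color in terms of fundamental representations, and by replacing each term with the homology of a cable. This was carried out over $\ZZ$ by Beliakova and Wehrli \cite{BW} for $\sll_2$ and by Robert \cite{Ro} for $\sll_3$. Robert's invariant is a complex of complexes. Its second differential squares to zero only up to homotopy, so no total complex is available. He asks for an extension to $\sll_N$.

In characteristic zero, Gorsky and Wedrich \cite{GW} obtain a finite dimensional homology for all $N$ and all colors. They apply Young idempotents to the homology of cables, generalizing an action found by Grigsby, Licata and Wehrli \cite{GLW}. They suggest that strict polynomial functors may be needed in positive characteristic. The constructions of Webster \cite{We}, Rose \cite{Rs} and Cautis \cite{Ca} also allow arbitrary colors, but they have infinite rank in general.

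Our main result is the following (see theorem~\ref{thm:main}):

\medskip
\emph{Let $L$ be a framed oriented link whose components are colored with homogeneous polynomial representations $M_1,\dots,M_\ell$ of $\GL_N$ over $\ZZ$. There is a bounded complex $C(L;M_1,\dots,M_\ell)$ of finitely generated free graded $\ZZ$-modules whose homotopy type is an invariant of the colored link and whose Euler characteristic is the Reshetikhin--Turaev invariant. It is an exact functor of each color, it turns tensor products into cables, and for exterior powers it is the Khovanov--Rozansky complex.}
\medskip

Weyl modules provide all the irreducible colors of $\sll_N$. The complex is the total complex of a bicomplex. Reading this bicomplex up to homotopy in one direction gives a complex of complexes as in \cite{Ro}, and for $N=3$ one may use Robert's own resolution.

Our second result shows that the invariant depends on much more than the characters of the colors (see theorem~\ref{thm:hopf}):

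\medskip
\emph{Let $M$ and $M'$ have the same degree, with $M$ free over $\ZZ$. Color the positive Hopf link with framings $(1,1)$ by $\det^k\otimes M^*$ and $M'$, for $k$ large enough. Its homology vanishes in $q$-degrees less than $k^2N$. In $q$-degree $k^2N$ and homological degree $i+k^2N(N-1)$, it is $\Ext^i_{\GL_N}(M,M')$.}
\medskip

For $N=2$ and tensor powers of the vector representation, this is closely related to Sto\v{s}i\'c's computation \cite{St} of the top Khovanov homology of the torus link $T(2k,2k)$.

We deduce an optimal bound for the cohomology of the complex of complexes over any field (theorem~\ref{thm:sharp}). It is concentrated in degree $0$ for all links colored with a Weyl module and its dual weight if and only if that Weyl module is simple. Concentration for $\sll_2$ in characteristic zero is proved in \cite{vM}. It follows that the functoriality asked for in \cite[\S4.8]{Ro} cannot hold over $\ZZ$ compatibly with split unions (section~\ref{sec:cob}).

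The construction rests on two ideas from earlier work. The first is Rouquier's observation \cite{Rq} that maps between braid complexes are determined by their effect on homology; it is used for a purpose close to ours in \cite{LMRSW}. The second is the derived horizontal trace, which Gorsky, Hogancamp and Wedrich \cite{GHW} proposed as the right setting for cabling. No functoriality of link homology is assumed.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} collects the results that we quote. In section~\ref{sec:res} we resolve Weyl modules over $\ZZ$ by tensor products of exterior powers; this part is essentially known. In section~\ref{sec:cat} we construct the invariant and study the Hopf link. Appendix~\ref{app} contains the computation of Hochschild homology on which the construction depends.

\section{Preliminaries}\label{sec:prelim}

\subsection{The group $\GL_N$ and its polynomial representations}

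Let $N\geq2$, let $G$ be the group scheme $\GL_N$ over $\ZZ$, and let $V=\ZZ^N$. We write $\Pol_n$ for the category of polynomial $G$-modules of degree $n$ which are finitely generated over $\ZZ$. For a partition $\lambda$ with at most $N$ parts, $\Delta(\lambda)$ and $\nabla(\lambda)$ are the Weyl and dual Weyl modules, and $\lambda'$ is the transposed partition.

For a composition $a$ of $n$ we set
\[
\Lambda^a=\bigotimes_i\Lambda^{a_i}V,\qquad \|a\|=\sum_i a_i^2,\qquad \nu(a)=\sum_{i<j}\min(a_i,a_j).
\]
Parts equal to zero are discarded. We call $a$ \emph{large} if one of its parts exceeds $N$. We write $c\succ a$ if the non-increasing rearrangement of $c$ strictly dominates that of $a$. In this case $\|c\|>\|a\|$ and $\nu(c)<\nu(a)$.

\begin{dfn}
The category $\Fu_n$ has the compositions of $n$ as objects, and $\Fu_n(a,b)=\Hom_G(\Lambda^a,\Lambda^b)$. The \emph{Schur category} $\Sc_n$ is defined in the same way, with $N$ replaced by any integer at least $n$. A \emph{module} over such a category is an additive functor to abelian groups.
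\end{dfn}

A \emph{web} $a\to b$ is a sequence of \emph{merges} of two adjacent parts and of \emph{splits} of one part in two. It defines a map $\Lambda^a\to\Lambda^b$ through the product and coproduct of the exterior algebra.

\begin{prop}\label{prop:rep}
\begin{enumerate}[(a)]
\item \textup{(\cite{AB}, \cite[II.A, II.B, II.E]{Ja})} The groups $\Ext_G^{i}(\Lambda^a,\Lambda^b)$ vanish for $i>0$, also after passing to a field, and $\Fu_n(a,b)$ commutes with base change. The category $\Pol_n$ has finite global dimension, its projective objects have Weyl filtrations, and its $\Ext$ groups are those of $G$.
\item \textup{(\cite[\S4]{BEEO})} The categories $\Sc_n$ are presented by webs modulo the associativity, digon and square relations. The group $\Sc_n(a,b)$ is free of rank $|\Sg_b\backslash\Sg_n/\Sg_a|$.
\item \textup{(\cite{Do1,Do2,CPS})} The category $\Fu_n$ is the quotient of $\Sc_n$ by the ideal generated by the large objects. The category $\Sc_n$ is Morita equivalent to the integral Schur algebra, and this ideal belongs to a heredity chain.
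\end{enumerate}
\end{prop}

We use two standard consequences of (c). First, tensor products of the categories $\Fu_n$ have finite global dimension. Second, there is a finite resolution
\begin{equation}\label{eq:strat}
0\to P_r\to\dots\to P_1\to\Sc_n(a,-)\to\Fu_n(a,-)\to0
\end{equation}
in which each $P_i$ is a summand of a sum of modules $\Sc_n(c,-)$ with $c$ large. The same holds for $\Fu_n(-,a)$. So if a complex $K$ of $\Sc_n$-modules is acyclic at all large objects, the map $K\to\Fu_n\otimes^{\mathbf L}_{\Sc_n}K$ is a quasi-isomorphism. Applying this to one factor at a time gives:

\begin{cor}\label{cor:descent}
Let $\Sc=\Sc_{n_1}\otimes\dots\otimes\Sc_{n_\ell}$ and $\Fu=\Fu_{n_1}\otimes\dots\otimes\Fu_{n_\ell}$. Restriction identifies the derived category $D(\Fu)$ with the full subcategory of $D(\Sc)$ formed by the complexes which are acyclic whenever one argument is large.
\end{cor}

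\subsection{The colored $\sll_N$-invariant}

Links are framed and oriented, and their components are numbered from $1$ to $\ell$. For $M_i\in\Pol_{n_i}$, let $\langle L;M_1,\dots,M_\ell\rangle$ be the Reshetikhin--Turaev invariant of $L$ colored with the $U_q(\gl_N)$-modules having the characters of the $M_i\otimes\QQ$. The braiding of two vector representations has eigenvalues $q$ and $-q^{-1}$. The colored $\sll_N$-invariant is obtained by multiplying by $q^{-\sum_{i,j}l_{ij}n_in_j/N}$, where $(l_{ij})$ is the linking matrix.

A \emph{coloring} is a tuple $\ba=(a^1,\dots,a^\ell)$ in which $a^i$ is a composition of $n_i$. The cable $L_\ba$ is obtained by replacing the $i$th component with parallel copies labeled by the parts of $a^i$. The invariant is multilinear in the characters, and $\langle L;\Lambda^{a^1},\dots,\Lambda^{a^\ell}\rangle$ is the invariant of $L_\ba$ colored with exterior powers.

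\subsection{Framed $\gl_N$-homology}

The symbols $q$ and $t$ denote the upward shifts of the internal and homological gradings. Differentials raise the homological degree. We write $\HOM$ for morphisms of all degrees.

Let $R=\ZZ[x_1,\dots,x_n]$ with $\deg x_i=2$, and let $R^a$ be the ring of $\Sg_a$-invariants. The merge $a\to b$ of $a_i$ and $a_{i+1}$ is represented by the $(R^b,R^a)$-bimodule $q^{-a_ia_{i+1}}R^a$, and the split $b\to a$ by $R^a$. Every web thus gives a singular Bott--Samelson bimodule, which is free on each side. Let $\B(a,b)$ be the graded category of webs $a\to b$ and bimodule maps. These categories form a monoidal $2$-category $\B$, which we treat as strict. We write $W'W$ for composition and $\otimes$ for juxtaposition. The web which merges $1^n=(1,\dots,1)$ into $a$ is $\mm_a$, and $W^*$ is the web $W$ read backwards.

For $0\leq j\leq\min(u,v)$, let $Z_j$ be the ladder with two rungs $(u,v)\to(u+v-j,j)\to(v,u)$. The \emph{Rickard complex} $\sigma^{\pm1}_{u,v}$ of a crossing has the terms $t^{\mp j}q^{\pm j}Z_j$.

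Let $\Foam$ denote the $\gl_N$-webs in a disk (not necessarily directed upward) and the foams between them, modulo the relations given by the Robert--Wagner evaluation \cite{RW}, with equivariant parameters equal to zero. Morphism groups are free, with graded ranks given by the MOY calculus. A web with a label greater than $N$ is zero. For a web, or a complex of webs, $X\colon a\to a$, let $\cl(X)$ be the state space of its closure. The group $\cl(1_a)$ is zero if $a$ is large. Otherwise its graded rank is a product of quantum binomial coefficients, so that
\begin{equation}\label{eq:low}
\cl(1_a)\text{ lies in $q$-degrees at least }\|a\|-nN.
\end{equation}

\begin{prop}[\cite{KLMS,QR,RW,ETW,HRW,Wa1,Wa2}]\label{prop:foam}
\begin{enumerate}[(a)]
\item In $\B$, the web $W^*$ is left and right adjoint to $W$ up to shift. The associativity, digon and square relations lift to direct sum decompositions. All these maps are given by foams. In particular $\mm_a\mm_a^*$ is a non-empty sum of shifts of $1_a$.
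\item In $\B$, the Rickard complexes satisfy the braid relations up to homotopy. Merges and splits slide through crossings. A merge or a split absorbs a crossing of its two legs, up to a power of $q$.
\item There is a monoidal $2$-functor $\B\to\Foam$ which is the identity on webs.
\item In $\Foam$, the homotopy type of the complex of a labeled tangle diagram is invariant under the second and third Reidemeister moves. A curl of sign $\pm$ on an edge labeled $u$ contributes the shift $t^{\mp u}q^{\pm u(N+1-u)}$.
\end{enumerate}
\end{prop}

Parts (b) and (c) are often stated over a field. We explain how to pass to $\ZZ$ in section~\ref{app:Z}.

The \emph{Khovanov--Rozansky complex} $C(L_\ba)$ is the complex of state spaces of a diagram of $L_\ba$, shifted by $t^{\pm uv}$ for each crossing of sign $\pm$ with labels $u$ and $v$. Its Euler characteristic is $\langle L;\Lambda^{a^1},\dots,\Lambda^{a^\ell}\rangle$.

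\section{Tensor resolutions of Weyl modules}\label{sec:res}

A \emph{tensor resolution} of $M\in\Pol_n$ is a bounded complex of finite sums of modules $\Lambda^a$ which is isomorphic to $M$ in $D^b(\Pol_n)$. Their existence goes back to Akin and Buchsbaum \cite{AB}. The following explicit one is the skew Howe dual of the bar resolutions of Woodcock \cite{Wo} and Santana--Yudin \cite{SY}.

\begin{dfn}
Let $\lambda$ be a partition of $n$ with at most $N$ parts, and let $m=\lambda_1$. The group $G\times\GL_m$ acts on $\Lambda=\Lambda^n(V\otimes\ZZ^m)$, whose $\GL_m$-weight spaces are the modules $\Lambda^c$. Let $U\subset\GL_m$ be the upper unitriangular group, and let $I$ be the augmentation ideal of $\ZZ[U]=\ZZ[u_{rs}:r<s]$. Give $u_{rs}$ the weight $\varepsilon_s-\varepsilon_r$. We define $T(\lambda)$ to be the part of weight $\lambda'$ of the normalized cobar complex
\[
\Lambda\to\Lambda\otimes I\to\Lambda\otimes I^{\otimes2}\to\cdots.
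\]
\end{dfn}

Only finitely many terms contribute to this weight. We have $T^0(\lambda)=\Lambda^{\lambda'}$, and the other terms are sums of modules $\Lambda^c$ with $c\succ\lambda'$.

\begin{thm}\label{thm:res}
The complex $T(\lambda)$ is a tensor resolution of $\Delta(\lambda)$. The homotopy category of bounded complexes of sums of modules $\Lambda^a$ of degree $n$ is equivalent to $D^b(\Pol_n)$. In particular, tensor resolutions exist and are unique up to homotopy.
\end{thm}

\begin{proof}
The cohomology of $T(\lambda)$ is the part of weight $\lambda'$ of $H^*(U,\Lambda)$. By Kempf's vanishing theorem, this is $\Ext^*_{\GL_m}(\Delta(\lambda'),\Lambda)$. The Cauchy filtration \cite{ABW} of $\Lambda$ has the sections $\Delta_G(\kappa)\otimes\nabla_{\GL_m}(\kappa')$, each once. The group $\Ext^*_{\GL_m}(\Delta(\lambda'),\nabla(\kappa'))$ is $\ZZ$ in degree $0$ if $\kappa=\lambda$, and is zero otherwise \cite[II.B]{Ja}. This proves the first claim. By proposition~\ref{prop:rep}(a), the functor to $D^b(\Pol_n)$ is fully faithful and the Weyl modules generate the target as a triangulated category. So it is an equivalence.
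\end{proof}

\begin{exa}\label{exa:robert}
Let $N=3$. At $q=1$, Robert's complex $C_{m,n}$ \cite[\S3]{Ro} is defined over $\ZZ$. After inserting powers of $\det$ to make it homogeneous, it is a tensor resolution of $\Delta(m+n,n,0)$. Indeed, $C_{m,0}$ is the weight $m$ part of the bar complex of the exterior algebra, so it resolves the divided power $\Gamma^mV$, and similarly for $C_{0,n}$. Hence $C_{m,n}$ is quasi-isomorphic to the contraction
\[
\Gamma^mV\otimes\Gamma^nV^*\to\Gamma^{m-1}V\otimes\Gamma^{n-1}V^*.
\]
The transpose of this map is multiplication by the equation of the flag variety in $\mathbb P^2\times\mathbb P^2$. It is injective modulo every prime, and its cokernel is the dual of the Weyl module.
\end{exa}

\section{Categorification of the colored $\sll_N$-invariant}\label{sec:cat}

We fix $n_1,\dots,n_\ell$, and we let $\Sc$ and $\Fu$ be as in corollary~\ref{cor:descent}.

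\subsection{Overview}

We would like $\ba\mapsto C(L_\ba)$ to be a functor from $\Fu$ to complexes, for then we could apply it to tensor resolutions. A web $W$ should act by the foam $W\times L$. To define this map one must choose chain maps which slide $W$ through the crossings, and the relations between webs then hold only up to homotopy.

We therefore keep all choices and all homotopies, and organize them into a dg category which acts strictly. This dg category turns out to be quasi-equivalent to $\Sc$, for the following reason.

Let $\mathcal A$ be a linear category and $\Sigma$ a complex of bimodules over it, contravariant in the first argument. The Hochschild complex $\CH(\mathcal A;\Sigma)$ is the total complex of the simplicial complex of abelian groups
\[
\CH_p(\mathcal A;\Sigma)=\bigoplus_{W_0,\dots,W_p}\Sigma(W_p,W_0)\otimes\mathcal A(W_0,W_1)\otimes\dots\otimes\mathcal A(W_{p-1},W_p),
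\]
with $\CH_p$ shifted by $t^{-p}$. We write $\CH(\mathcal A)$ when $\Sigma$ is the diagonal bimodule.

\begin{prop}\label{prop:HH}
The complex $\CH(\B(a,b))$ is acyclic in negative $q$-degrees. In $q$-degree $0$ its cohomology is concentrated in degree $0$ and is isomorphic to $\Sc_n(a,b)$. The class of $\id_W$ corresponds to the morphism defined by the web $W$.
\end{prop}

The proof is in appendix~\ref{app}.

\subsection{The framework of boxes}

Consider a rectangle with $r$ inputs at the bottom and $r$ outputs at the top, matched by $r$ abstract \emph{strands}. Each strand has a label in $\{1,\dots,\ell\}$. A \emph{family} $\bW\colon\ba\to\bb$ consists of a web $a^i\to b^i$ on each strand of label $i$. Strands with the same label may carry different webs. We write $\bW_\inn$ and $\bW_\out$ for the juxtapositions of these webs in the order of the inputs and of the outputs. The group $\HOM(\bU,\bW)$ is the tensor product, over the strands, of the groups of bimodule maps.

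\begin{dfn}\label{dfn:box}
A \emph{box} $X$ consists of a bounded complex $X_\ba$ over $\Foam$ in the rectangle for each coloring $\ba$, and of a homotopy class of degree preserving chain maps, called a \emph{slide},
\[
s_\bW\colon\bW_\out X_\ba\to X_\bb\bW_\inn
\]
for each family $\bW\colon\ba\to\bb$. We require:
\begin{enumerate}
\item $s_1=\id$ and $s_{\bW'\bW}=(s_{\bW'}\bW_\inn)\circ(\bW'_\out s_\bW)$;
\item $s_\bW\circ(g_\out X_\ba)=(X_\bb g_\inn)\circ s_\bU$ for all $g\in\HOM(\bU,\bW)$;
\item the complexes $\HOM_{\Foam}(\bU_\out X_\ba,X_\bb\bW_\inn)$ have no cohomology in negative homological degrees.
\end{enumerate}
Two boxes with the same strands are \emph{isomorphic} if there are homotopy equivalences $X_\ba\to X'_\ba$ which commute with the slides up to homotopy.
\end{dfn}

We present framed links as closures of words in the generators $\sigma_j^{\pm1}$ and $\theta_j^{\pm1}$ of the framed braid group, where $\theta_j$ adds a positive twist to the $j$th strand. For such a word $\beta$, we define a complex $\beta_\ba$ over $\B$. A crossing is replaced with the Rickard complex of its cable. A twist $\theta^{\pm1}$ on a strand colored with $a$ is replaced with
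\[
\theta_a^{\pm1}=q^{\mp\|a\|}\,\mathrm{FT}_a^{\pm1},
\]
where $\mathrm{FT}_a$ is the complex of the full twist braid with labels $a$.

\begin{lem}\label{lem:homology}
The complex of bimodules $\beta_\ba$ has cohomology only in degree $0$, where it is $q^e\Pi_\ba$. Here $\Pi_\ba$ is the invertible bimodule which permutes the $r$ blocks of variables according to $\beta$, and $e$ does not depend on $\ba$.
\end{lem}

\begin{proof}
We claim that $\sigma_{u,v}^{\pm1}$ is quasi-isomorphic to $q^{\mp uv}$ times the bimodule which exchanges the two sets of variables. This is immediate for $u=v=1$. Since all bimodules are free on each side, such statements can be multiplied. In general, $\sigma_{u,v}^{\pm1}(\mm_u\otimes\mm_v)$ is equivalent to $\mm_v\otimes\mm_u$ composed with $uv$ crossings labeled $1$. As $R$ is free over $R^{(u,v)}$, the complex $\sigma_{u,v}^{\pm1}$ has a single cohomology bimodule $H$, in degree $0$, and $H\otimes_{R^{(u,v)}}R$ is $q^{\mp uv}R$ with permuted left action. So $H$ is graded projective of rank one on the right, hence free, and its left action is the stated one.

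A cabled crossing between labels $i$ and $j$ therefore contributes $\mp n_in_j$ to $e$. A twist on a strand of label $i$ contributes $\mp(\|a\|+2\sum_{x<y}a_xa_y)=\mp n_i^2$, where $a=a^i$.
\end{proof}

We fix the identification of the lemma for each $\sigma^{\pm1}_{u,v}$, and use products of these for words.

\begin{prop}\label{prop:braidbox}
The complexes $\beta_\ba$ form a box with invertible slides. The slides are compatible with composition and juxtaposition of words. Two words representing the same framed braid give isomorphic boxes.
\end{prop}

\begin{proof}
Suppose that $Y$ and $Y'$ are complexes over $\B$ which are equivalent to $\beta_\bb W$ and $\beta_\bb W'$ for some webs $W$ and $W'$. Both $\beta_\bb$ and $\Pi_\bb$ are invertible. Therefore $\HOM(Y,Y')$ has cohomology only in degree $0$, and
\begin{equation}\label{eq:rouquier}
H^0\HOM(Y,Y')\to\HOM(H^0Y,H^0Y')\quad\text{is bijective.}
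\end{equation}
By proposition~\ref{prop:foam}(b), $\bW_\out\beta_\ba\simeq\beta_\bb\bW_\inn$ up to a power of $q$, which is trivial by lemma~\ref{lem:homology}. Let $s_\bW$ be the unique class which induces the relabeling isomorphism $\bW_\out\Pi_\ba\cong\Pi_\bb\bW_\inn$. These isomorphisms satisfy (1) and (2), and they are compatible with composition and juxtaposition. By \eqref{eq:rouquier} the same holds for the slides. If $\beta$ and $\beta'$ represent the same framed braid, then $\beta_\ba\simeq\beta'_\ba$, and the equivalences which induce the identity of $q^e\Pi_\ba$ commute with the slides, again by \eqref{eq:rouquier}.

We now pass to $\Foam$. Condition (3) holds because $\beta_\bb$ is still invertible there.
\end{proof}

\subsection{The complex of a closed diagram}

For a box $X$ and families $\bU,\bW\colon\ba\to\bb$, we define a complex $\Sigma_X(\bU,\bW)$. In negative degrees it is $\HOM_{\Foam}(\bU_\out X_\ba,X_\bb\bW_\inn)$, and in positive degrees it is zero. In degree $0$ it consists of the pairs $(f,g)$, where $g\in\HOM(\bU,\bW)$ and $f$ is a chain map in the class $s_\bW\circ(g_\out X_\ba)$. An element $h$ of degree $-1$ has boundary $(dh,0)$.

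By (2), $\Sigma_X$ is a complex of bimodules. By (3), the projection
\begin{equation}\label{eq:aug}
\Sigma_X(\bU,\bW)\to\HOM(\bU,\bW)
\end{equation}
is a quasi-isomorphism. By (1), there is an associative and unital product
\[
\Sigma_X(\bU',\bW')\otimes\Sigma_X(\bU,\bW)\to\Sigma_X(\bU'\bU,\bW'\bW),
\]
given by $(f'\bW_\inn)\circ(\bU'_\out f)$ on foams and by horizontal composition on bimodule maps.

\begin{dfn}
A \emph{closed diagram} $D$ is a cyclic sequence of boxes in which the outputs of each box are joined to the inputs of the next by parallel \emph{wires}. For each $i$, the strands and wires of label $i$ must form a single loop. We write $\cl(D_\ba)$ for the closure of the composite of the complexes $X_\ba$.
\end{dfn}

Let $\mathcal A(\ba,\bb)$ be the tensor product of one copy of $\B(a^i,b^i)$ for each wire of label $i$. Then $\Sigma=\bigotimes_X\Sigma_X$ is a complex of bimodules over it: the first argument of $\Sigma_X$ is read on the wires leaving $X$, and the second on the wires entering $X$. We set
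\[
\PP_D(\ba,\bb)=\text{the part of $q$-degree $0$ of }\CH(\mathcal A(\ba,\bb);\Sigma).
\]
For fixed $p$, the product of $\Sigma$ and horizontal composition in $\B$ make the complexes $\CH_p$ into a dg category whose objects are the colorings. Faces and degeneracies are dg functors, by the interchange law. The shuffle map is strictly associative and unital, so it makes $\PP_D$ into a dg category, concentrated in non-positive degrees.

This dg category acts on the closures, by the usual gluing of the horizontal trace \cite{QR2,BPW}. Indeed, a foam $\bU_\out Y\to Y'\bW_\inn$ can be redrawn as a block with floor $Y$, ceiling $Y'$ and two walls $\bW_\inn$ and $\bU_\out$. For an element of $\CH_0$, the walls at the two ends of each wire agree. Gluing them gives a map $\cl(D_\ba)\to\cl(D_\bb)$ of the same bidegree. The product of $\Sigma$ corresponds to stacking blocks. A foam on a wall can be pushed along the wire to the next block, so the two faces $\CH_1\to\CH_0$ have the same effect. Letting $\CH_p$ act by zero for $p>0$, we obtain a dg module
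\[
\cl_D\colon\PP_D\to\{\text{complexes of graded $\ZZ$-modules}\},\qquad\ba\mapsto\cl(D_\ba).
\]

Given webs $W^i\colon a^i\to b^i$, put $W^i$ on every wire of label $i$ and choose a pair $(f,\id)$ in every box. This defines a class $[W^1,\dots,W^\ell]\in H^0\PP_D(\ba,\bb)$, which does not depend on the choices.

\begin{lem}\label{lem:qe}
There is a unique quasi-equivalence $\PP_D\to\Sc$ which is the identity on objects and sends $[W^1,\dots,W^\ell]$ to $W^1\otimes\dots\otimes W^\ell$.
\end{lem}

\begin{proof}
All the groups involved are free. By \eqref{eq:aug} we may replace $\Sigma$ with $\bigotimes_w\HOM(U_{w^+},W_w)$, where $w^+$ is the wire which follows $w$ on its loop. By the Eilenberg--Zilber theorem, the Hochschild complex is then equivalent to a complex with one bar construction for each wire. The bar construction between two diagonal bimodules resolves the diagonal bimodule. So we can remove all wires but one from each loop, and we obtain $\bigotimes_i\CH(\B(a^i,b^i))$. The class $[W^1,\dots,W^\ell]$ goes to $\bigotimes_i\id_{W^i}$.

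By proposition~\ref{prop:HH}, the cohomology of $\PP_D(\ba,\bb)$ is $\Sc(\ba,\bb)$ in degree $0$, and it is spanned by these classes. They compose as webs do. The required functor is the projection $\PP_D\to H^0\PP_D\cong\Sc$.
\end{proof}

Restriction along a quasi-equivalence is an equivalence of derived categories \cite{Ke1}. This justifies the following definition.

\begin{dfn}
We let $K(D)$ be the graded object of $D(\Sc)$ whose restriction to $\PP_D$ is isomorphic to $\cl_D$.
\end{dfn}

\subsection{Invariance results}

We use the following remark repeatedly. If a dg functor $\PP_D\to\PP_{D'}$ commutes with the projections to $\Sc$ and with the actions on closures, then $K(D)\cong K(D')$.

\begin{lem}\label{lem:iso}
Replacing a box with an isomorphic box does not change $K(D)$ up to isomorphism.
\end{lem}

\begin{proof}
Let $X'$ replace $X$. Take two copies of each coloring, and attach $X_\ba$ to the first copy and $X'_\ba$ to the second. The given equivalences and their inverses define slides between different copies, and (1)--(3) still hold. The previous construction gives a dg category with a dg module and a quasi-equivalence to $\Sc$. It contains $\PP_D$ and $\PP_{D'}$ as full subcategories, compatibly with both structures.
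\end{proof}

We consider two ways of absorbing wires into a box. One composes two distinct consecutive boxes. The other applies when $D$ has a single box, whose last input and last output lie on different strands: it joins them inside the box. In both cases a new slide is obtained by gluing old ones, with the same web all along each new strand.

\begin{lem}\label{lem:absorb}
Suppose that the result satisfies condition (3). Then it is a box, and the new diagram $D'$ satisfies $K(D')\cong K(D)$.
\end{lem}

\begin{proof}
Condition (1) holds because gluing commutes with stacking. Bimodule maps can be pushed along the absorbed wires and, up to homotopy, through the old slides. This proves (2). It also shows that if we glue maps of the form $s\circ g$ along the absorbed wires, we obtain $s'\circ g'$, where $s'$ is the new slide and $g'$ is the composite of the maps $g$ along the new strands. So gluing the maps $f$ and composing the maps $g$ takes values in the complex $\Sigma$ of $D'$.

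Define a map on $\CH_p$ by letting the $p$ morphisms carried by each absorbed wire act on $\Sigma$, and then gluing. It does not matter at which end of the wire they act. Hence this map commutes with faces and degeneracies. It also respects products. We obtain a dg functor $\PP_D\to\PP_{D'}$ which preserves the classes $[W^1,\dots,W^\ell]$ and the action on closures.
\end{proof}

Let $\kappa^\pm$ be obtained from the box of $\sigma^{\pm1}$, with both strands of label $i$, by joining its last input and output. Put $n=n_i$.

\begin{lem}\label{lem:curl}
The curl $\kappa^\pm$ is a box isomorphic to $t^{\mp n}q^{\pm n(N+1)}\theta^{\pm1}$.
\end{lem}

\begin{proof}
The cable of a curl is a full twist with a curl on each edge. So proposition~\ref{prop:foam}(d) gives equivalences $\varphi_a\colon\kappa_a^\pm\to t^{\mp n}q^{\pm n(N+1)}\theta_a^{\pm1}$. In particular (3) holds. We show that the signs of the $\varphi_a$ can be chosen so that they commute with the slides.

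Use the $\varphi_a$ to transport the slides of $\kappa^\pm$ to $\theta^{\pm1}$. Since $\theta_a$ and the slides $s_W$ of $\theta^{\pm1}$ are invertible, the transported slides have the form $s_W\circ(u_W\theta_a^{\pm1})$, for unique endomorphisms $u_W$ of degree $0$ of $W$ in $\Foam$. By (1) and (2), $u_1=\id$, the $u_W$ are multiplicative, and they commute with bimodule maps.

We may ignore webs which pass through a large composition, since they are zero. By the MOY calculus, a non-zero web made only of merges, or only of splits, has endomorphism ring $\ZZ$ in degree $0$. If $W$ is made of merges, then $WW^*$ is a non-empty sum of shifts of an identity web. Hence the integers $u_W$ and $u_{W^*}$ satisfy $u_Wu_{W^*}=1$, so $u_W=u_{W^*}=\pm1$. Multiplying $\varphi_a$ by $u_{\mm_a}$, we arrange that $u_{\mm_a}=1$ for all $a$. For a single merge $W\colon a\to b$ we have $W\mm_a\cong\mm_b$, so $u_W=u_{W^*}=1$. Merges and splits generate all webs, which concludes the proof.
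\end{proof}

For a word $\beta$, let $K(\beta)$ be the complex of the closed diagram with the single box $\beta$, shifted as follows. Each crossing of sign $\pm$ between labels $i$ and $j$ contributes $t^{\pm n_in_j}$. Each twist of sign $\pm$ on a strand of label $i$ contributes $t^{\pm(n_i^2-n_i)}q^{\pm n_i(N+1)}$.

\begin{prop}\label{prop:inv}
Up to isomorphism in $D(\Sc)$, the complex $K(\beta)$ depends only on the framed link $L$ represented by $\beta$. Its value at $\ba$ is quasi-isomorphic to $C(L_\ba)$.
\end{prop}

\begin{proof}
Two words for $L$ are related by the relations of the framed braid group, by moves $\beta\gamma\leftrightarrow\gamma\beta$, and by moves $\beta\sigma_r^{\pm1}\leftrightarrow\beta\theta_r^{\pm1}$, where $\beta$ has $r$ strands. This follows from Markov's theorem, because the first two kinds of moves let twists travel freely along a component.

For the first kind we use proposition~\ref{prop:braidbox} and lemma~\ref{lem:iso}. For the second, we apply lemma~\ref{lem:absorb} in the two possible ways to the diagram with the boxes $\beta$ and $\gamma$. For the third, absorbing the last wire turns the box $\beta\sigma_r^{\pm1}$ into $\beta(1\otimes\kappa^\pm)$. We conclude with lemmas~\ref{lem:absorb}, \ref{lem:curl} and \ref{lem:iso}; the shifts were chosen to match. The last statement follows from the definitions, after replacing each twist with a curl.
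\end{proof}

\subsection{The colored $\sll_N$-homology}

The complex $K(\beta)$ is acyclic whenever one argument is large, and its total cohomology is finitely generated. By corollary~\ref{cor:descent} and the finiteness of the global dimension of $\Fu$, it is represented by a bounded complex $\K(L)$ of finitely generated graded projective $\Fu$-modules. By proposition~\ref{prop:inv}, the homotopy type of $\K(L)$ is an invariant of $L$.

\begin{dfn}
Let $T_i$ be a tensor resolution of $M_i\in\Pol_{n_i}$. Applying the additive functor $\K(L)$ to $T_1,\dots,T_\ell$ gives a bicomplex. We call the sum of the degrees in the $T_i$ the \emph{cabling degree}. The total complex is denoted by $C(L;M_1,\dots,M_\ell)$.
\end{dfn}

\begin{thm}\label{thm:main}
\begin{enumerate}[(a)]
\item $C(L;M_1,\dots,M_\ell)$ is a bounded complex of finitely generated free graded $\ZZ$-modules. Its homotopy type depends only on the $M_i$ and on the framed oriented isotopy type of $L$. In each variable it extends to an exact functor on $D^b(\Pol_{n_i})$.
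\item Its graded Euler characteristic is $\langle L;M_1,\dots,M_\ell\rangle$.
\item We have $C(L;\Lambda^{a^1},\dots,\Lambda^{a^\ell})\simeq C(L_\ba)$. If $L'$ is obtained by doubling a component of $L$, then
\[
C(L';\dots,M,M',\dots)\simeq C(L;\dots,M\otimes^{\mathbf L}M',\dots).
\]
\item For fixed $T_i$, the bicomplex defines a complex over the homotopy category of graded $\ZZ$-modules, whose terms are sums of complexes $C(L_\ba)$. Its isomorphism type is an invariant of $L$. The cabling degree gives a spectral sequence from the homology of these cables to the homology of $C(L;M_1,\dots,M_\ell)$. From the second page on, it depends only on $L$ and the $M_i$.
\end{enumerate}
\end{thm}

\begin{proof}
Both $\K(L)$ and the $T_i$ are unique up to homotopy equivalence. Together with theorem~\ref{thm:res}, this proves (a). The complexes $\K(L)(\ba)$ and $C(L_\ba)$ are bounded, free and quasi-isomorphic, hence homotopy equivalent. This gives the first part of (c), and (b) follows by multilinearity. An equivalence between two choices of $\K(L)$ induces an isomorphism of the complexes in (d), and of the first pages. An equivalence between two choices of $T_i$ induces a homotopy equivalence of the first pages. This proves (d).

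It remains to treat cabling. Let $\beta$ represent $L$. We obtain a word $\beta'$ for $L'$ by doubling the strands of one component, each twist becoming $\theta_j\theta_{j+1}\sigma_j^2$ or its inverse. The normalizing shifts of $\beta$ and $\beta'$ agree. Restrict the box of $\beta$, on this component, to concatenated compositions $aa'$ and to webs $W\otimes W'$. By \eqref{eq:rouquier}, the resulting box is isomorphic to that of $\beta'$. Juxtaposition defines a dg functor from its category $\PP$ to that of $\beta$. This functor commutes with the actions on closures and lies over $\otimes\colon\Sc_n\otimes\Sc_{n'}\to\Sc_{n+n'}$. By corollary~\ref{cor:descent}, $\K(L')$ is therefore quasi-isomorphic to the restriction of $\K(L)$ along $\Fu_n\otimes\Fu_{n'}\to\Fu_{n+n'}$. We conclude by evaluating on tensor resolutions.
\end{proof}

\begin{rmk}
For $N=3$ and the resolutions of example~\ref{exa:robert}, the complex in (d) is Robert's construction, carried out with $\gl_3$-foams in place of Khovanov's $\sll_3$-foams. We do not compare the signs of the two foam theories, and no statement of this paper depends on such a comparison.
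\end{rmk}

\begin{rmk}
The homology defined by categorified projectors is a limit of ours. Let $L_f$ be the closure of $\beta\theta_1^f$, where $\beta$ represents a knot, and omit the normalizing shifts. There is a constant $b$ such that $(\beta\theta_1^f)_c$ lies in homological degrees at least $-b-2f\nu(c)$ for all $c$ and all $f\geq0$. The terms of positive degree of $T(\lambda)$ have $\nu(c)<\nu(\lambda')$. So the map
\[
C(L_f;\Delta(\lambda))\to C(L_f;\Lambda^{\lambda'})
\]
is an isomorphism on homology in degrees less than $-2f\nu(\lambda')+2f-b$. After renormalization, the two sides thus have the same limit as $f\to\infty$. The limit of the right-hand side is the infinite twist used by Rose \cite{Rs} and Cautis \cite{Ca}.
\end{rmk}

\subsection{The Hopf link}

Let $O$ be the unknot with framing $+1$. Its double $O^{(2)}$ is the positive Hopf link with framings $(1,1)$. For $k\geq1$ we set $h=k^2N(N-1)$.

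\begin{thm}\label{thm:hopf}
For colors of degree $n=kN$, the complex $\K(O)$ is acyclic in $q$-degrees less than $k^2N$. In $q$-degree $k^2N$ it is homotopy equivalent to $t^h\Hom_G(\det^k,-)$.

Consequently, let $M,M'\in\Pol_m$, and suppose that $M$ is free over $\ZZ$ and that $\det^k\otimes M^*$ is polynomial. Then $C(O^{(2)};\det^k\otimes M^*,M')$ is acyclic in $q$-degrees less than $k^2N$, and in $q$-degree $k^2N$ it is quasi-isomorphic to $t^h\RHom_G(M,M')$.
\end{thm}

For the proof we use the whole derived horizontal trace $\T$ of \cite{GHW}. Its objects are the pairs $(a,X)$, where $X\colon a\to a$ is a bounded complex over $\B$. The morphism complex from $(a,X)$ to $(b,X')$ is $\CH(\B(a,b);\Sigma)$, in all $q$-degrees, with $\Sigma(U,W)=\HOM_\B(UX,X'W)$. Composition and the dg module $\cl$ are defined as before.

We view objects of $\T$ as representable modules, and write $\langle\cdots\rangle$ for the thick subcategory generated by some objects and their $q$-shifts. The assignment $X\mapsto(a,X)$ is a dg functor, so it respects cones and homotopy equivalences. Since webs have adjoints, rotation around the annulus gives $(a,UW)\cong(c,WU)$ for webs $W\colon a\to c$ and $U\colon c\to a$; see \cite{BPW,GHW}.

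\begin{lem}\label{lem:twist}
Let $\mathcal J_a=\langle(c,1_c):c\succ a\rangle$. Modulo $\mathcal J_a$ we have
\[
(a,\theta_a)\cong t^{-2\nu(a)}q^{2\nu(a)-\|a\|}(a,1_a).
\]
\end{lem}

\begin{proof}
We first claim that for every web $Y\colon c\to c$, the object $(c,Y)$ is a summand of a sum of shifts of objects $(c',1_{c'})$, with $c'$ a rearrangement of $c$ or $c'\succ c$. This is the annular evaluation of \cite{QR2}, in which we keep track of weights.

Write webs as ladders, with rungs $E_i$ moving one unit from upright $i+1$ to upright $i$, and rungs $F_i$ moving it back. If $r=c_{i+1}-c_i>0$, the square relation shows that $1_c$ is a summand of $F_i^{(r)}E_i^{(r)}$. Up to summands and rotation, we may therefore assume that $c$ is non-increasing. We pad it with zeros on the right. Divided powers of rungs are summands of ordinary powers. The rungs $E_i$ and $F_j$ commute for $i\neq j$, and $E_iF_i$ is a summand of a sum of $F_iE_i$ and of shifts of the identity. So $Y$ is a summand of a sum of shifts of words $F\cdots FE\cdots E$. A non-empty word of this form can be rotated to a ladder based at a strictly higher weight. There are finitely many weights, so this process ends with identities at weights at least $c$. As $c$ is non-increasing, the claim follows.

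In particular, $\mathcal J_a$ contains every web $a\to a$ which passes through some $c\succ a$. Consider a crossing with labels $u,v$ in a braid with labels $a$, and let $j=\min(u,v)$. All its terms other than $Z_j$ pass through such a composition. Modulo $\mathcal J_a$, we may therefore replace a positive crossing with $t^{-2j}q^{2j}$ times the negative one. Doing so in the first half of $\mathrm{FT}_a$ changes one crossing for each pair of edges, and leaves the trivial braid.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:hopf}]
We omit the normalizing shift until the end. Let $d=(N,\dots,N)$, so that $\Lambda^d=\det^k$, and put $j_0=2\nu(d)-nN$. In $\Foam$ the crossing $\sigma_{N,N}$ is $t^{-N}q^N$ times the identity. Hence
\begin{equation}\label{eq:det}
\cl(\theta_d)=t^{-2\nu(d)}q^{j_0}\ZZ.
\end{equation}

\emph{1. A bar complex.} Let $a\neq d$ be a composition which is not large; then $d\succ a$. Let $\Omega$ be the set of all $c$ which are large or satisfy $c\succ a$. It is closed upward for $\succ$. By lemma~\ref{lem:twist} and downward induction, the two families $(c,1_c)_{c\in\Omega}$ and $(c,\theta_c)_{c\in\Omega}$ generate the same thick subcategory $\mathcal J$, which contains $\mathcal J_a$.

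Let $\mathcal G$ be the full subcategory of $\T$ on either family, and set
\[
Q(X)=\operatorname{Cone}\bigl(\T(-,X)\otimes^{\mathbf L}_{\mathcal G}\cl\longrightarrow\cl(X)\bigr).
\]
The first term is the value of $\cl$ on the projection of $X$ to the localizing subcategory generated by $\mathcal J$. So $Q$ is exact, vanishes on $\mathcal J$, and does not depend on which family is used. We compute the first term with the bar complex, whose summands are
\begin{equation}\label{eq:bar}
\T(Y_p,X)\otimes\T(Y_{p-1},Y_p)\otimes\dots\otimes\T(Y_0,Y_1)\otimes\cl(Y_0),\qquad Y_i\in\mathcal G.
\end{equation}
The morphism complex from $(c,1_c)$ to $(c',1_{c'})$ is $\CH(\B(c,c'))$. The one from $(c,\theta_c)$ to $(c',\theta_{c'})$ is quasi-isomorphic to it, by \eqref{eq:rouquier}. Both are acyclic in negative $q$-degrees, by proposition~\ref{prop:HH}.

\emph{2. The first family.} For $c\in\Omega$, either $\cl(1_c)=0$ or $\|c\|>\|a\|$. So \eqref{eq:low} and \eqref{eq:bar} show that $Q(a,1_a)$ is acyclic in $q$-degrees less than $\|a\|-nN$. By lemma~\ref{lem:twist}, $Q(a,\theta_a)$ is then acyclic in $q$-degrees less than $2\nu(a)-nN$. Since $\nu(a)>\nu(d)$, it is acyclic in all $q$-degrees up to and including $j_0$.

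\emph{3. The second family.} Now use \eqref{eq:bar} with the objects $(c,\theta_c)$. Step 2 and downward induction on $a$, starting from \eqref{eq:det}, show that every $\cl(\theta_a)$ is acyclic in $q$-degrees less than $j_0$. In $q$-degree $j_0$, the bar complex is therefore quasi-isomorphic to its subcomplex in which all morphisms have $q$-degree $0$.

Consider the dg subcategory of $\T$ formed by all the objects $(c,\theta_c)$ and the morphisms of $q$-degree $0$. It is quasi-equivalent to $\PP_\theta$, compatibly with $\cl$. Indeed, the dg category built from the truncation $\tau_{\leq0}\HOM_\B(U\theta_c,\theta_{c'}W)$ maps quasi-isomorphically to both. Let $P\in D(\Sc_n)$ be the part of $q$-degree $j_0$ of the unshifted complex $K(\theta)$, and let $\Sc_\Omega$ be the full subcategory of $\Sc_n$ on $\Omega$. Step 2 now says that
\begin{equation}\label{eq:rec}
\Sc_n(-,a)\otimes^{\mathbf L}_{\Sc_\Omega}P\to P(a)\quad\text{is a quasi-isomorphism.}
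\end{equation}

\emph{4. Conclusion.} The modules $\Sc_n(c,-)$ with $c\in\Omega$ satisfy \eqref{eq:rec}. By \eqref{eq:strat}, so does $\Fu_n(d,-)$. By corollary~\ref{cor:descent}, a generator of \eqref{eq:det} defines a map
\[
t^{-2\nu(d)}\Fu_n(d,-)\to P.
\]
Its cone is acyclic at $d$ and at all large objects, and it satisfies \eqref{eq:rec} for every other $a$. By downward induction it is acyclic. Finally, $2\nu(d)=k(k-1)N$, and the normalizing shift is $t^{n^2-n}q^{n(N+1)}$. It moves the bidegree $(-2\nu(d),j_0)$ to $(h,k^2N)$. This proves the first statement.

By proposition~\ref{prop:rep}(a), applying $\Hom_G(\det^k,-)$ to a tensor resolution computes $\RHom_G(\det^k,-)$. The second statement follows from theorem~\ref{thm:main}(c).
\end{proof}

\begin{exa}
The adjoint Weyl module has the tensor resolution $V\otimes\Lambda^{N-1}V\to\det$. The functor $\Hom_G(\det,-)$ turns it into multiplication by $N$ on $\ZZ$. So for this color, the homology of $O$ in its lowest $q$-degree is $\ZZ/N$.
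\end{exa}

\subsection{Cabling degrees and cobordisms}\label{sec:cob}

Let $\Bbbk$ be a field, and color $L$ with Weyl modules $\Delta(\lambda^1),\dots,\Delta(\lambda^\ell)$. We write $\mathcal H^i(L;\Bbbk)$ for the part of cabling degree $i$ of the second page of the spectral sequence of theorem~\ref{thm:main}(d), with coefficients in $\Bbbk$. This is the cohomology of the complex of homologies of cables, as considered in \cite{Kh,Ro}.

The complex $T(\lambda)\otimes\Bbbk$ is homotopy equivalent to a minimal complex of tilting modules $T^0\to\dots\to T^{\delta(\lambda)}$, with non-zero last term. The integer $\delta(\lambda)$ is the good filtration dimension of $\Delta(\lambda)\otimes\Bbbk$. It is zero exactly when this module is simple. If $\Bbbk$ has characteristic $p>0$ and $p$ divides none of the numerators below, then Parker \cite{Pa} shows that
\[
\delta(\lambda)=\sum_{r<s}\left\lfloor\frac{\lambda_r-\lambda_s+s-r}{p}\right\rfloor.
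\]
We set $\lambda^*=(\lambda_1-\lambda_N,\dots,\lambda_1-\lambda_1)$. As an $\sll_N$-weight, it is dual to $\lambda$.

\begin{thm}\label{thm:sharp}
We have $\mathcal H^i(L;\Bbbk)=0$ unless $0\leq i\leq\sum_j\delta(\lambda^j)$. For every $N$, $\lambda$ and $\Bbbk$, the Hopf link $O^{(2)}$ colored with $\lambda^*$ and $\lambda$ attains this bound, which is $2\delta(\lambda)$. In particular, $\mathcal H^*$ is concentrated in cabling degree $0$ for all links with colors in $\{\lambda,\lambda^*\}$ if and only if $\Delta(\lambda)\otimes\Bbbk$ is simple.
\end{thm}

\begin{proof}
The homology of $\K(L)\otimes\Bbbk$ is an additive functor, so it extends to direct summands of the modules $\Lambda^a\otimes\Bbbk$. We may thus compute $\mathcal H^*$ with the minimal complexes. This gives the bound.

Twisting by the inverse transpose and by $\det^{\lambda_1}$ shows that $\delta(\lambda^*)=\delta(\lambda)$. Call this number $\delta$. We may assume that $k=\lambda_1\geq1$. We have $\Delta(\lambda^*)=\det^k\otimes\nabla(\lambda)^*$. By theorem~\ref{thm:hopf} and the proof of theorem~\ref{thm:main}(c), the part of $q$-degree $k^2N$ of $\mathcal H^i(O^{(2)};\Bbbk)$ is $\Ext^i(\nabla(\lambda),\Delta(\lambda))$, computed over $\Bbbk$.

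This group is non-zero for $i=2\delta$, by an argument of Mazorchuk and Ovsienko \cite{MO}. Tilting modules are self-dual, so the contravariant dual of the minimal complex is a minimal complex $T^\delta\to\dots\to T^0$, in degrees $-\delta,\dots,0$, which resolves $\nabla(\lambda)$. The identity of $T^\delta$ is a chain map of degree $2\delta$ between the two complexes. It is not null-homotopic, because all differentials lie in the radical.
\end{proof}

\begin{cor}\label{cor:nofunctor}
Suppose that $\Delta(\lambda)\otimes\Bbbk$ is not simple. Then $\mathcal H^*(-;\Bbbk)$, on links with colors in $\{\lambda,\lambda^*\}$, does not extend to a functor on framed cobordisms which is monoidal for split union and preserves the cabling degree.
\end{cor}

\begin{proof}
Let $\bar L$ be the mirror image of $L$ with reversed orientation. Bending the cylinder on $L$ gives cobordisms $\emptyset\to L\sqcup\bar L$ and $\bar L\sqcup L\to\emptyset$ which satisfy the zigzag identities. Cabling degrees are non-negative, so the first one would give an element of $\mathcal H^0(L)\otimes\mathcal H^0(\bar L)$. The identity of $\mathcal H^*(L)$ would then have its image in $\mathcal H^0(L)$. This contradicts theorem~\ref{thm:sharp}.
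\end{proof}

\begin{rmk}
The same obstruction can be checked directly on the invariant of \cite{Ro}. Color the unknot of framing $\pm1$ with $V_{1,1}$. Robert's complex consists of the map $\eta_\pm$ induced by an annulus from a Hopf link to the empty link. The homology of this Hopf link in bidegree $(0,0)$ is $\ZZ$. If $\eta'_\pm$ is the map of the reversed annulus, then $\eta_\pm\eta'_\pm$ is $3$ up to sign \cite[\S4.5]{Ro}. By mirror duality, $\eta_-$ is the transpose of $\eta'_+$ up to sign. So for one of the two framings, the cohomology in cabling degree $1$ is $\ZZ/3$, and the proof of corollary~\ref{cor:nofunctor} applies modulo $3$.
\end{rmk}

\subsection{Problems}

The following questions are not settled here.
\begin{enumerate}
\item Is the bound of theorem~\ref{thm:sharp} attained by a knot, for every color?
\item Describe the higher $q$-degrees of $\K(O)$ in terms of representations of $G$.
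\item Construct integral invariants of this kind for the other simple Lie algebras.
\end{enumerate}

\appendix

\section{Hochschild homology of webs}\label{app}

We adapt the method of \cite{GHW}, which treats ordinary Soergel bimodules over $\mathbb C$, to singular bimodules over $\ZZ$.

\subsection{Rouquier complexes}

In this subsection the ground ring is $\ZZ$ or a field. Let $s_i\in\Sg_n$ be the simple transpositions, and let $B_i\colon1^n\to1^n$ be the web which merges and splits the edges $i$ and $i+1$. For $x\in\Sg_n$, let $\rho_x$ be the product of the negative crossings $B_i\to q^{-1}R$ along a reduced word. The braid relations and the equivalences $B_i\rho_{s_i}\simeq qB_i\simeq\rho_{s_i}B_i$ hold over $\ZZ$ and are given by foams \cite{EK}. We need two facts.

\begin{enumerate}[(i)]
\item Up to homotopy, $B_i\rho_x$ is an extension of $q$-shifts of $\rho_x$ and $\rho_{s_ix}$, with no homological shift. The same holds for right multiplication.
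\item Every web $1^n\to1^n$ is a summand of a sum of shifts of products of the $B_i$. For $\mm_a^*\mm_a$, only the $B_i$ with $s_i\in\Sg_a$ are needed.
\end{enumerate}
Fact (i) is clear if $s_ix>x$, and otherwise $B_i\rho_x\simeq qB_i\rho_{s_ix}$. For (ii), inserting $\mm_c\mm_c^*$ at each level of a web reduces us to the webs $\mm_c^*\mm_c$. By the square relation, $\mm_{k+1}^*\mm_{k+1}$ is a shifted summand of $(\mm_k^*\mm_k\otimes1)B_k(\mm_k^*\mm_k\otimes1)$, and we conclude by induction.

The next lemma is well known over fields; see \cite{LW}.

\begin{lem}\label{lem:orth}
The complex $\HOM(\rho_x,\rho_y)$ is acyclic unless $x\leq y$ in the Bruhat order.
\end{lem}

\begin{proof}
Suppose first that $y$ is the identity and $x$ is not. There is a reduced factorization $x=us_kv$ with $u,v\in\Sg_k$. Then $\HOM(\rho_x,1)\simeq\HOM(\rho_{s_k},\rho_u^{-1}\rho_v^{-1})$. The terms $Y$ of $\rho_u^{-1}\rho_v^{-1}$ involve only the first $k$ edges, so the two actions of $x_{k+1}$ on $Y$ agree. Up to shift, $R$ is the quotient of $B_k$ by the difference of these actions. Hence
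\begin{equation}\label{eq:markov}
\HOM(1,Y)\to\HOM(B_k,Y)\quad\text{is bijective,}
\end{equation}
and $\HOM(\rho_x,1)$ is acyclic.

In general, the terms of $\rho_y$ are products $B_{i_1}\cdots B_{i_l}$ along subwords of a reduced word for $y$. By adjunction and (i), $\HOM(\rho_x,B_{i_1}\cdots B_{i_l})$ is built from complexes $\HOM(\rho_{z^{-1}x},1)$ with $z\leq y$.
\end{proof}

\subsection{From fields to the integers}\label{app:Z}

\begin{lem}\label{lem:bc}
The morphism groups of $\B$ commute with base change to any field, and they are spanned by foams.
\end{lem}

\begin{proof}
Every web $W\colon a\to b$ is a shifted summand of $\mm_b(\mm_b^*W\mm_a)\mm_a^*$. Using adjunction, it suffices to treat $\HOM(X,1)$ for webs $X\colon1^n\to1^n$. By (i) and (ii), it suffices to show that the base change map, and the inclusion of the span of foams, are quasi-isomorphisms for $X=\rho_x$. This is clear when $x$ is the identity. For the other $x$, the first assertion follows from lemma~\ref{lem:orth}.

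For the second assertion we argue by induction on $n$. In \eqref{eq:markov} we have $k<n$, so $\HOM(1,Y)$ is spanned by foams. Hence \eqref{eq:markov} restricts to a bijection between the spans of foams, and the span of foams in $\HOM(\rho_x,1)$ is acyclic too.
\end{proof}

We can now deduce parts (b) and (c) of proposition~\ref{prop:foam} from the case of fields. The foams of \cite{QR} act on bimodules and map to $\Foam$ \cite{RW}. The action on bimodules is faithful over $\QQ$ \cite[Appendix A]{HRW}; see also \cite{KRW}. It is full over $\ZZ$ by lemma~\ref{lem:bc}. Since the morphism groups of $\Foam$ are torsion free, we obtain (c).

Let $X$ and $Y$ be the two sides of one of the equivalences in (b). Over every field they are equivalent \cite[\S2]{HRW}, and they are the product of an invertible complex with an identity, a merge or a split. So the part of $q$-degree $0$ of $\HOM(X,Y)$ has one-dimensional cohomology, in degree $0$, over every field. By lemma~\ref{lem:bc}, its integral cohomology is $\ZZ$, and a generator $f$ is an equivalence over every field. The endomorphism complex of the cone of $f$ is then acyclic over every field, hence over $\ZZ$. So $f$ is an equivalence.

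\subsection{Proof of proposition~\ref{prop:HH}}

Let $w$ be the shortest element of a double coset in $\Sg_b\backslash\Sg_n/\Sg_a$. It permutes the blocks of a refinement $c$ of $a$, where $\Sg_c=\Sg_a\cap w^{-1}\Sg_bw$. Let $\Xi_w$ be the complex which splits $a$ into $c$, permutes the edges with negative crossings, and merges them into $b$. Sliding merges through the crossings shows that $\mm_b\rho_w\mm_a^*$ is equivalent to a non-empty sum of $q$-shifts of $\Xi_w$.

\emph{1. The $\Xi_w$ generate.} By (i) and (ii), every web $a\to b$ lies in the thick subcategory generated by the shifts of the complexes $\mm_b\rho_x\mm_a^*$. Merges and splits absorb crossings of their legs, so only the shortest elements $x=w$ are needed.

\emph{2. They are directed.} By adjunction, $\HOM(\Xi_w,\Xi_{w'})$ is, up to homotopy and $q$-shift, a summand of
\[
\HOM(\mm_b^*\mm_b\,\rho_w\,\mm_a^*\mm_a,\ \rho_{w'}).
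\]
By (i) and (ii), the first argument is a summand of an iterated extension of $q$-shifts of complexes $\rho_x$ with $x\in\Sg_bw\Sg_a$. All these satisfy $x\geq w$. By lemma~\ref{lem:orth}, $\HOM(\Xi_w,\Xi_{w'})$ is acyclic unless $w\leq w'$. For $w=w'$, only copies of $\HOM(\rho_w,\rho_w)\simeq R$ contribute. So the cohomology $A_w$ of $\HOM(\Xi_w,\Xi_w)$ is concentrated in degree $0$, and it is torsion free over the ring $R^{(n)}$ of symmetric polynomials.

\emph{3. The ring $A_w$ is a graded subring of $R^c$.} By the proof of lemma~\ref{lem:homology}, the cohomology of $\Xi_w$ is a shift of $R^c$, on which $R^a$ and $R^b$ act through the subrings $R^a$ and $w^{-1}R^b$. Over the fraction field of $R^{(n)}$, the algebra $R^b\otimes_{R^{(n)}}R^a$ becomes semisimple, so homotopy classes of chain maps are detected on cohomology. Since $A_w$ is torsion free, it embeds in the ring of bimodule endomorphisms of $R^c$. By Galois theory, $R^a$ and $w^{-1}R^b$ generate the fraction field of $R^c$. So each such endomorphism is multiplication by an element of $R^c$.

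\emph{4. Conclusion.} By step 1 and the Morita invariance of Hochschild homology \cite{Ke2}, we may replace $\B(a,b)$ with the dg category of the $\Xi_w$. By step 2, a summand of its Hochschild complex is acyclic unless all its objects are equal. Hence
\[
\CH(\B(a,b))\simeq\bigoplus_w\CH(A_w).
\]
By step 3, $A_w$ is non-negatively graded and equal to $\ZZ$ in degree $0$. So there is no cohomology in negative $q$-degrees. In $q$-degree $0$ the cohomology is concentrated in degree $0$, and it is free on the classes of the $\id_{\Xi_w}$.

The class of the identity of a complex is the alternating sum of the classes of the identities of its terms. So this group is spanned by the classes $[\id_W]$ of webs. These classes are additive in direct sums and do not see $q$-shifts. By propositions~\ref{prop:foam}(a) and \ref{prop:rep}(b), the rule $W\mapsto[\id_W]$ defines a surjection from $\Sc_n(a,b)$ onto this group. Both groups are free of rank $|\Sg_b\backslash\Sg_n/\Sg_a|$, so it is an isomorphism.\qed

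\begin{thebibliography}{LMRSW24}

\bibitem[AB88]{AB} K.~Akin and D.~Buchsbaum. Characteristic-free representation theory of the general linear group II. \emph{Adv. Math.} 72, 1988.

\bibitem[ABW82]{ABW} K.~Akin, D.~Buchsbaum and J.~Weyman. Schur functors and Schur complexes. \emph{Adv. Math.} 44, 1982.

\bibitem[BPW19]{BPW} A.~Beliakova, K.~Putyra and S.~Wehrli. Quantum link homology via trace functor I. \emph{Invent. Math.} 215, 2019.

\bibitem[BW08]{BW} A.~Beliakova and S.~Wehrli. Categorification of the colored Jones polynomial and Rasmussen invariant of links. \emph{Canad. J. Math.} 60, 2008.

\bibitem[BEEO20]{BEEO} J.~Brundan, I.~Entova-Aizenbud, P.~Etingof and V.~Ostrik. Semisimplification of the category of tilting modules for $GL_n$. \emph{Adv. Math.} 375, 2020.

\bibitem[Cau15]{Ca} S.~Cautis. Clasp technology to knot homology via the affine Grassmannian. \emph{Math. Ann.} 363, 2015.

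\bibitem[CPS90]{CPS} E.~Cline, B.~Parshall and L.~Scott. Integral and graded quasi-hereditary algebras I. \emph{J. Algebra} 131, 1990.

\bibitem[Don86]{Do1} S.~Donkin. On Schur algebras and related algebras I. \emph{J. Algebra} 104, 1986.

\bibitem[Don93]{Do2} S.~Donkin. On tilting modules for algebraic groups. \emph{Math. Z.} 212, 1993.

\bibitem[ETW18]{ETW} M.~Ehrig, D.~Tubbenhauer and P.~Wedrich. Functoriality of colored link homologies. \emph{Proc. Lond. Math. Soc.} 117, 2018.

\bibitem[EK10]{EK} B.~Elias and D.~Krasner. Rouquier complexes are functorial over braid cobordisms. \emph{Homology Homotopy Appl.} 12, 2010.

\bibitem[GHW20]{GHW} E.~Gorsky, M.~Hogancamp and P.~Wedrich. Derived traces of Soergel categories. arXiv:2002.06110.

\bibitem[GW19]{GW} E.~Gorsky and P.~Wedrich. Evaluations of annular Khovanov--Rozansky homology. arXiv:1904.04481.

\bibitem[GLW18]{GLW} J.~E.~Grigsby, A.~Licata and S.~Wehrli. Annular Khovanov homology and knotted Schur--Weyl representations. \emph{Compos. Math.} 154, 2018.

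\bibitem[HRW21]{HRW} M.~Hogancamp, D.~Rose and P.~Wedrich. A skein relation for singular Soergel bimodules. arXiv:2107.08117.

\bibitem[Jan03]{Ja} J.~C.~Jantzen. \emph{Representations of algebraic groups}. Second edition, Amer. Math. Soc., 2003.

\bibitem[Kel94]{Ke1} B.~Keller. Deriving DG categories. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 27, 1994.

\bibitem[Kel99]{Ke2} B.~Keller. On the cyclic homology of exact categories. \emph{J. Pure Appl. Algebra} 136, 1999.

\bibitem[Kho05]{Kh} M.~Khovanov. Categorifications of the colored Jones polynomial. \emph{J. Knot Theory Ramifications} 14, 2005.

\bibitem[KLMS12]{KLMS} M.~Khovanov, A.~Lauda, M.~Mackaay and M.~Sto\v{s}i\'c. Extended graphical calculus for categorified quantum $\mathrm{sl}(2)$. \emph{Mem. Amer. Math. Soc.} 219, 2012.

\bibitem[KRW26]{KRW} M.~Khovanov, L.-H.~Robert and E.~Wagner. A foamy approach to Soergel bimodules. arXiv:2603.22957.

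\bibitem[LW14]{LW} N.~Libedinsky and G.~Williamson. Standard objects in 2-braid groups. \emph{Proc. Lond. Math. Soc.} 109, 2014.

\bibitem[LMRSW24]{LMRSW} Y.~L.~Liu, A.~Mazel-Gee, D.~Reutter, C.~Stroppel and P.~Wedrich. A braided monoidal $(\infty,2)$-category of Soergel bimodules. arXiv:2401.02956.

\bibitem[MO04]{MO} V.~Mazorchuk and S.~Ovsienko. Finitistic dimension of properly stratified algebras. \emph{Adv. Math.} 186, 2004.

\bibitem[Par03]{Pa} A.~Parker. On the good filtration dimension of Weyl modules for a linear algebraic group. \emph{J. Reine Angew. Math.} 562, 2003.

\bibitem[QR16]{QR} H.~Queffelec and D.~Rose. The $\sll_n$ foam 2-category: a combinatorial formulation of Khovanov--Rozansky homology via categorical skew Howe duality. \emph{Adv. Math.} 302, 2016.

\bibitem[QR18]{QR2} H.~Queffelec and D.~Rose. Sutured annular Khovanov--Rozansky homology. \emph{Trans. Amer. Math. Soc.} 370, 2018.

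\bibitem[RvM25]{vM} K.~Ritter von Merkl. Computing colored Khovanov homology. arXiv:2505.03916.

\bibitem[Rob15]{Ro} L.-H.~Robert. Categorification of the colored $\sll_3$-invariant. arXiv:1503.08451.

\bibitem[RW20]{RW} L.-H.~Robert and E.~Wagner. A closed formula for the evaluation of foams. \emph{Quantum Topol.} 11, 2020.

\bibitem[Ros14]{Rs} D.~Rose. A categorification of quantum $\sll_3$ projectors and the $\sll_3$ Reshetikhin--Turaev invariant of tangles. \emph{Quantum Topol.} 5, 2014.

\bibitem[Rou06]{Rq} R.~Rouquier. Categorification of $\sll_2$ and braid groups. \emph{Contemp. Math.} 406, 2006.

\bibitem[SY12]{SY} A.~P.~Santana and I.~Yudin. Characteristic-free resolutions of Weyl and Specht modules. \emph{Adv. Math.} 229, 2012.

\bibitem[Sto09]{St} M.~Sto\v{s}i\'c. Khovanov homology of torus links. \emph{Topology Appl.} 156, 2009.

\bibitem[Wan22]{Wa1} J.~Wang. Colored $\mathrm{sl}(N)$ homology and $\mathrm{SU}(N)$ representations. arXiv:2211.08409.

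\bibitem[Wan25]{Wa2} J.~Wang. The minimal Rickard complexes of braids on two strands. arXiv:2510.13764.

\bibitem[Web17]{We} B.~Webster. Knot invariants and higher representation theory. \emph{Mem. Amer. Math. Soc.} 250, 2017.

\bibitem[Woo94]{Wo} D.~Woodcock. A vanishing theorem for Schur modules. \emph{J. Algebra} 165, 1994.

\end{thebibliography}

\end{document}
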